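\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{float}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithmic}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\whSigma}{\widehat{\Sigma}}
\newcommand{\whlambda}{\widehat{\lambda}}
\newcommand{\wtx}{\widetilde{x}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Short Proof for Gap-free Differentially Private PCA\\ with Gaussian Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ene and Nguyen that clipped noisy power
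iteration solves $(\eps,\delta)$-differentially private PCA for Gaussian data
with no eigenvalue gap. Convergence follows from one scalar recursion and
Markov's inequality, and the absence of clipping follows from rotation
invariance. The algorithm and the sample bound are unchanged.
\end{abstract}

\section{Introduction}

The first task of principal component analysis (PCA) is to find a direction in
which a distribution has nearly maximal variance. This task makes sense even
when the top eigenvalues of the covariance are close or equal, so one would
like guarantees that are \emph{gap-free}. Gavin Brown asked for an efficient
differentially private algorithm of this kind for Gaussian data. The question
was settled in concurrent works by Ene and Nguyen \cite{EN26} and by Gu et al.\
\cite{GKTY26}. The purpose of this paper is to give a simpler proof.

The input is a list of datapoints $y_{1},\dots,y_{n}\in\R^{d}$, and two inputs
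are neighbors if they differ in one datapoint. An algorithm $M$ is
$(\eps,\delta)$-differentially private (DP) if
$\Prob[M(Y)\in A]\le e^{\eps}\Prob[M(Y')\in A]+\delta$ for all neighbors $Y,Y'$
and all measurable sets $A$. Privacy must hold for arbitrary inputs. Accuracy is
required only when the $y_{i}$ are independent samples from $N(0,\Sigma)$ for an
unknown $\Sigma\succeq0$, whose top eigenvalue we denote by $\lambda_{1}$. As in
\cite{EN26}, the algorithm receives a public estimate $\Lambda$ of
$\lambda_{1}$. We prove the main theorem of \cite{EN26}, for the algorithm of
that paper. The notation $\widetilde{\Theta}$ hides polylogarithmic factors in
$d$, $1/\alpha$, $1/\eps$ and $1/\delta$.

\begin{thm}\label{thm:main}
Let $\alpha,\eps\in(0,1)$ and $\delta\in(0,1/10)$. For every public
$\Lambda>0$, Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP. Suppose in addition
that $y_{1},\dots,y_{n}\stackrel{\mathrm{iid}}{\sim}N(0,\Sigma)$ and
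$\lambda_{1}\le\Lambda\le2\lambda_{1}$. Then
\[
n=\widetilde{\Theta}\left(\frac{d}{\alpha^{2}}+\frac{d}{\eps\alpha}\right)
\]
samples suffice for the output, a unit vector $x$, to satisfy
$x^{\top}\Sigma x\ge(1-\alpha)\lambda_{1}$ with probability at least $9/10$.
\end{thm}

The explicit sample bound is \eqref{eq:n} below. It agrees with the one in
\cite{EN26} up to a constant factor, logarithms included. The success
probability proved there is $1/64$.

\textbf{Related work.} Liu, Kong and Oh \cite{LKO22} obtained this sample
complexity with an inefficient algorithm. The efficient algorithms of
\cite{LKJO22,NEN26}, and the recent ones for several components
\cite{DS26,LNEN26}, have guarantees that depend on a gap.

We know of two earlier proofs that an efficient algorithm attains the bound
without a gap. Ene and Nguyen \cite{EN26} follow the potential
$\log(v^{\top}x_{t})^{2}$, where $x_{t}$ is the iterate and $v$ is a top
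eigenvector. Their one-step expansion of the potential is valid only while the
noise along $v$ is small compared with $v^{\top}x_{t}$. They therefore stop the
process when $v^{\top}x_{t}$ gets small, bound the linear and quadratic error
terms of the stopped process, and use a maximal inequality to rule out stopping.
Gu et al.\ \cite{GKTY26} analyze Oja's algorithm. They bound the spectrum of a
second moment matrix by a majorization induction, and then reach the Rayleigh
quotient by integrating over spectral thresholds. Both papers control clipping
by using privacy to decouple the iterates from the data. Our proof uses none of
these steps. Our treatment of clipping is specific to Gaussian data, the setting
of Theorem~\ref{thm:main}, whereas \cite{GKTY26} also covers sub-Gaussian data
and small failure probabilities.

\textbf{Acknowledgements.} We take from \cite{EN26} the algorithm, its privacy
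argument, the reduction to the noisy power method, and the idea of bounding the
sum of the errors through the inequality $W^{2}\preceq\|W\|_{2}W$. Moments of
unnormalized iterates are an established tool for Oja's algorithm
\cite{GKTY26,JJKNS16,Shamir16}. Bounding a total weight from above and a single
weight from below is the classical analysis of multiplicative weights, which
Garber \cite{Garber23} connected to Oja's algorithm. Coupling a clipped run with
an unclipped run appears in the work of Brown et al.\ \cite{BDELST24} on private
regression. Hardt and Roth \cite{HR13} used a different symmetry, under sign
changes, to show that noisy power iterates have small coordinates. The rotation
invariance that we use is classical. It also implies that Gaussian data has low
coherence, a property exploited in \cite{NEN26}.

\section{Preliminaries}

Logarithms are natural. Let $Y$ be the $n\times d$ matrix with rows
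$y_{i}^{\top}$, and let
\[
\whSigma=\frac{1}{n}Y^{\top}Y,\qquad\whlambda=\|\whSigma\|_{2}.
\]
For Gaussian data we write $Y=G\Sigma^{1/2}$, where $G$ has independent $N(0,1)$
entries. We quote three standard lemmas. The first consists of the tail bounds
for a Gaussian norm and for a spherical cap.

\begin{lem}[{\cite[Lemma 1]{LM00}, \cite[Lemma 2.2]{Ball97}}]\label{lem:tails}
Let $g\sim N(0,I_{d})$, let $\theta$ be uniform on the unit sphere of $\R^{n}$,
and fix $z\in\R^{n}$. For every $u>0$,
\[
\Prob\left[\|g\|>\sqrt{d}+\sqrt{2u}\right]\le e^{-u},\qquad
\Prob\left[(\theta^{\top}z)^{2}>u\|z\|^{2}/n\right]\le2e^{-u/2}.
\]
\end{lem}

The second compares $\whSigma$ with $\Sigma$.

\begin{lem}[{\cite[Theorem II.13]{DS01}}]\label{lem:cov}
Let $r>0$ and suppose that $a:=(\sqrt{d}+r)/\sqrt{n}\le1$. With probability at
least $1-2e^{-r^{2}/2}$, all singular values of $G/\sqrt{n}$ lie in $[1-a,1+a]$,
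and hence $(1-a)^{2}\Sigma\preceq\whSigma\preceq(1+a)^{2}\Sigma$.
\end{lem}

The third is the composition bound for the Gaussian mechanism.

\begin{lem}[\cite{BS16}]\label{lem:gauss}
Suppose that $T$ adaptively chosen $\R^{d}$-valued queries, each of
$\ell_{2}$-sensitivity at most $\kappa$, are answered with independent
$N(0,\tau^{2}I_{d})$ noise. Let $\rho=T\kappa^{2}/(2\tau^{2})$. For every
$\delta\in(0,1)$, the sequence of answers is
$(\rho+2\sqrt{\rho\log(1/\delta)},\delta)$-DP.
\end{lem}

\section{The clipped private power iteration}

Algorithm~\ref{alg:main} restates the algorithm of \cite{EN26}. Here
$\clip_{R}(z)=z/\max\{1,\|z\|/R\}$, and $C$ is a large constant; any $C\ge3000$
works. We do not optimize constants. We keep the parameter $\bar{\delta}$ of
\cite{EN26}, although our proof works equally well with $\bar{\delta}=\delta$.

\begin{algorithm}[H]
\caption{Clipped private power iteration \cite{EN26}}
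\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input}: $y_{1},\dots,y_{n}\in\R^{d}$ and public parameters
$\Lambda,\alpha,\eps,\delta$
\STATE Set $T=\lceil C\log(ed)/\alpha\rceil$, $u=C\log(256nT)$ and
$\bar{\delta}=\min\{\delta,1/(2560nT)\}$
\STATE Set $R=\Lambda(\sqrt{d}+\sqrt{2u})\sqrt{2u}$ and
$\tau=4R\sqrt{T\log(1/\bar{\delta})}/(n\eps)$
\STATE Draw a uniformly random unit vector $x_{0}\in\R^{d}$
\FOR{$t=0,\dots,T-1$}
\STATE $z_{t}=\frac{1}{n}\sum_{i=1}^{n}\clip_{R}(y_{i}y_{i}^{\top}x_{t})+g_{t}$,
with a fresh $g_{t}\sim N(0,\tau^{2}I_{d})$
\STATE $x_{t+1}=z_{t}/\|z_{t}\|$
\ENDFOR
\STATE \textbf{return} $x_{J}$ for a uniformly random $J\in\{0,\dots,T-1\}$
\end{algorithmic}
\end{algorithm}

\textbf{Analysis outline.} Section~\ref{sec:privacy} checks privacy. For
utility, we study the run in which clipping is switched off. This run sees the
data only through $\whSigma$, and Section~\ref{sec:clip} deduces from this that
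it agrees with the actual run with high probability. Section~\ref{sec:power}
bounds its total error, and Section~\ref{sec:main} substitutes the parameters.

\section{Privacy}\label{sec:privacy}

\begin{prop}\label{prop:privacy}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP.
\end{prop}

\begin{proof}
Given $x_{0}$ and the earlier answers, $z_{t}$ is a noisy answer to a query of
sensitivity at most $2R/n$. Apply Lemma~\ref{lem:gauss} with
$\rho=\eps^{2}/(8\log(1/\bar{\delta}))$. Since $\bar{\delta}\le\delta<1/10$, we
have $\rho+2\sqrt{\rho\log(1/\delta)}\le\eps/8+\eps/\sqrt{2}<\eps$. The output
is computed from the answers and from $x_{0}$ and $J$, which do not depend on
the data.
\end{proof}

\section{Rotation invariance and the no-clipping event}\label{sec:clip}

Define the \emph{unclipped run}, with the same $x_{0},g_{0},\dots,g_{T-1}$ as
the algorithm, by
\[
\wtx_{0}=x_{0},\qquad
\wtx_{t+1}=\frac{\whSigma\wtx_{t}+g_{t}}{\|\whSigma\wtx_{t}+g_{t}\|}.
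\]
The numbers $y_{i}^{\top}\wtx_{t}$ are the coordinates of the vector
$Y\wtx_{t}\in\R^{n}$. They are all small because this vector points in a
uniformly random direction.

\begin{prop}\label{prop:clip}
For Gaussian data with $\lambda_{1}\le\Lambda$,
\[
\Prob\left[\whlambda\le2\lambda_{1}\text{ and }x_{t}\ne\wtx_{t}
\text{ for some }t\right]\le3nTe^{-u/2}\le0.01.
\]
\end{prop}

\begin{proof}
Fix $i$ and $t$. Let $Q$ be a uniformly random $n\times n$ orthogonal matrix,
independent of everything else. Then $QY=QG\Sigma^{1/2}$ has the same law as
$Y$. Replacing $Y$ by $QY$ does not change $\whSigma$, so it does not change
$\whlambda$ or $\wtx_{t}$. It turns $y_{i}^{\top}\wtx_{t}=e_{i}^{\top}Y\wtx_{t}$
into $\theta^{\top}Y\wtx_{t}$, where $\theta=Q^{\top}e_{i}$ is a uniform unit
vector independent of $(Y,\wtx_{t})$. As $\|Y\wtx_{t}\|^{2}/n\le\whlambda$,
Lemma~\ref{lem:tails} gives
\[
\Prob\left[(y_{i}^{\top}\wtx_{t})^{2}>u\whlambda\right]
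=\Prob\left[(\theta^{\top}Y\wtx_{t})^{2}>u\whlambda\right]\le2e^{-u/2}.
\]
The same lemma gives
$\Prob[\|y_{i}\|>\sqrt{\lambda_{1}}(\sqrt{d}+\sqrt{2u})]\le e^{-u}$. The union
of these events over $i\le n$ and $t<T$ has probability at most $3nTe^{-u/2}$.
Outside it, if $\whlambda\le2\lambda_{1}$, then
$\|y_{i}y_{i}^{\top}\wtx_{t}\|=\|y_{i}\|\,|y_{i}^{\top}\wtx_{t}|\le R$ for all
$i\le n$ and $t<T$. Induction on $t$ then shows that nothing is clipped and
$x_{t}=\wtx_{t}$.
\end{proof}

\section{Noisy power method}\label{sec:power}

In this section $W\succeq0$ is a deterministic $d\times d$ matrix with top
eigenvalue $\lambda>0$. Starting from a uniformly random unit vector $x_{0}$,
and with independent $g_{t}\sim N(0,\tau^{2}I_{d})$ for some $\tau>0$, let
\[
x_{t+1}=\frac{Wx_{t}+g_{t}}{\|Wx_{t}+g_{t}\|},\qquad
\Delta_{t}=1-\frac{x_{t}^{\top}Wx_{t}}{\lambda},\qquad
D_{t}=\sum_{k=0}^{t-1}\Delta_{k}.
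\]
Thus $\Delta_{t}\ge0$ is the relative error of $x_{t}$, and $D_{t}$ is the total
error before time $t$.

\begin{thm}\label{thm:noisy}
Let $0<\beta<1/6$. If $d\tau^{2}T/\lambda^{2}\le\beta^{3}$, then
$D_{T}\le\log(d/\beta^{3})$ with probability at least $1-6\beta$.
\end{thm}

The idea is to scale $\lambda$ to $1$ and undo the normalization. A step with
error $\Delta_{t}$ then shrinks the squared length of the iterate by a factor
$e^{-\Delta_{t}}$, up to the noise. The coordinate along a top eigenvector is a
martingale that hardly moves. A vector is at least as long as any of its
coordinates, so the total error must be small.

\begin{proof}
Dividing $W$ and all $g_{t}$ by $\lambda$, we may assume that $\lambda=1$. Write
$x_{0}=w_{0}/\|w_{0}\|$ with $w_{0}\sim N(0,I_{d})$, and set
\[
w_{t+1}=Ww_{t}+\|w_{t}\|g_{t}.
\]
By induction, $x_{t}=w_{t}/\|w_{t}\|$ almost surely. Since $W^{2}\preceq W$, we
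have $\|Wx_{t}\|^{2}\le1-\Delta_{t}$, and so
\[
\E\left[\|w_{t+1}\|^{2}\mid w_{0},\dots,w_{t}\right]
=\|w_{t}\|^{2}\left(\|Wx_{t}\|^{2}+d\tau^{2}\right)
\le\|w_{t}\|^{2}e^{d\tau^{2}-\Delta_{t}}.
\]
Multiply by $e^{D_{t+1}}=e^{D_{t}+\Delta_{t}}$, which is determined by
$w_{0},\dots,w_{t}$, and take expectations. Starting from $\E\|w_{0}\|^{2}=d$,
we obtain
\begin{equation}\label{eq:length}
\E\left[\|w_{t}\|^{2}e^{D_{t}}\right]\le d\,e^{d\tau^{2}t}\le2d
\qquad\text{for }0\le t\le T.
\end{equation}
Now let $v$ be a unit vector with $Wv=v$. The increments
$v^{\top}(w_{t+1}-w_{t})=\|w_{t}\|\,v^{\top}g_{t}$ have mean zero given the
past, so they are orthogonal. By \eqref{eq:length} and $D_{t}\ge0$,
\begin{equation}\label{eq:top}
\E\left[(v^{\top}w_{T}-v^{\top}w_{0})^{2}\right]
=\tau^{2}\sum_{t<T}\E\|w_{t}\|^{2}\le2d\tau^{2}T\le2\beta^{3}.
\end{equation}
Each of the three inequalities
\[
\|w_{T}\|^{2}e^{D_{T}}\le d/\beta,\qquad
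|v^{\top}w_{T}-v^{\top}w_{0}|\le\beta,\qquad
|v^{\top}w_{0}|\ge2\beta
\]
fails with probability at most $2\beta$. For the first two, apply Markov's
inequality to \eqref{eq:length} and \eqref{eq:top}. For the third,
$v^{\top}w_{0}\sim N(0,1)$ has density at most $1/2$. When all three hold,
$\|w_{T}\|\ge|v^{\top}w_{T}|\ge\beta$, and therefore $e^{D_{T}}\le d/\beta^{3}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:privacy} is the privacy claim. We prove the utility claim
whenever
\begin{equation}\label{eq:n}
n\ge40000\left(\frac{d}{\alpha^{2}}
+\frac{T\sqrt{du(d+u)\log(1/\bar{\delta})}}{\eps}\right).
\end{equation}
The right side is at most $d/\alpha^{2}+d/(\eps\alpha)$ times a polynomial in
$\log(nd/(\alpha\delta))$. Hence \eqref{eq:n} holds for all $n$ above a
threshold of order $\widetilde{\Theta}(d/\alpha^{2}+d/(\eps\alpha))$.

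Apply Lemma~\ref{lem:cov} with $r=4$, so that $a\le5\sqrt{d/n}\le\alpha/8$.
Except with probability $2e^{-8}\le0.01$,
\begin{equation}\label{eq:cov}
(1-a)^{2}\Sigma\preceq\whSigma\preceq(1+a)^{2}\Sigma,
\qquad\text{and in particular}\qquad
\Lambda/4\le\whlambda\le2\lambda_{1}.
\end{equation}
Condition on a dataset satisfying \eqref{eq:cov}. The unclipped run is then the
iteration of Section~\ref{sec:power} with $W=\whSigma$. Since
$R\le\Lambda\sqrt{6u(d+u)}$, the bound \eqref{eq:n} gives
\[
\frac{\tau\sqrt{dT}}{\whlambda}
\le\frac{40\,T\sqrt{du(d+u)\log(1/\bar{\delta})}}{n\eps}\le10^{-3}.
\]
So Theorem~\ref{thm:noisy} applies with $\beta=0.01$. Except with probability
$0.06$, the unclipped run has total error
$D_{T}\le\log(10^{6}d)\le\alpha T/200$. In that case at most $T/100$ of the
indices $t<T$ have $\Delta_{t}>\alpha/2$, so $\Delta_{J}\le\alpha/2$ except with
a further probability $0.01$. Then \eqref{eq:cov} yields
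\[
\wtx_{J}^{\top}\Sigma\wtx_{J}
\ge\frac{(1-\alpha/2)\whlambda}{(1+a)^{2}}
\ge\left(1-\frac{\alpha}{2}\right)\left(\frac{1-a}{1+a}\right)^{2}\lambda_{1}
\ge\left(1-\frac{\alpha}{2}\right)(1-4a)\lambda_{1}
\ge(1-\alpha)\lambda_{1}.
\]
Removing the conditioning, this inequality and \eqref{eq:cov} hold together with
probability at least $0.92$. By Proposition~\ref{prop:clip}, the probability
that \eqref{eq:cov} holds and $x_{J}\ne\wtx_{J}$ is at most $0.01$. The
algorithm therefore succeeds with probability at least $0.91$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Ball97}
Keith Ball.
\newblock An elementary introduction to modern convex geometry.
\newblock In {\em Flavors of Geometry}, volume~31 of {\em MSRI Publications},
pages 1--58. Cambridge University Press, 1997.

\bibitem{BDELST24}
Gavin Brown, Krishnamurthy Dvijotham, Georgina Evans, Daogao Liu, Adam Smith,
and Abhradeep Thakurta.
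\newblock Private gradient descent for linear regression: Tighter error bounds
and instance-specific uncertainty estimation.
\newblock In {\em ICML}, 2024. arXiv:2402.13531.

\bibitem{BS16}
Mark Bun and Thomas Steinke.
\newblock Concentrated differential privacy: Simplifications, extensions, and
lower bounds.
\newblock In {\em TCC}, pages 635--658, 2016.

\bibitem{DS01}
Kenneth~R. Davidson and Stanis{\l}aw~J. Szarek.
\newblock Local operator theory, random matrices and {B}anach spaces.
\newblock In {\em Handbook of the Geometry of Banach Spaces}, volume~1, pages
317--366. Elsevier, 2001.

\bibitem{DS26}
Johanna D\"ungler and Amartya Sanyal.
\newblock Optimal rates for adaptive private $k$-{PCA}, 2026.
\newblock arXiv:2611.12419.

\bibitem{EN26}
Alina Ene and Huy~L. Nguyen.
\newblock Gap-free differentially private {PCA} for {G}aussian data, 2026.
\newblock arXiv:2609.31614.

\bibitem{Garber23}
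Dan Garber.
\newblock From {O}ja's algorithm to the multiplicative weights update method
with applications, 2023.
\newblock arXiv:2310.15559.

\bibitem{GKTY26}
Anming Gu, Syamantak Kumar, Kevin Tian, and Chutong Yang.
\newblock Gap-free streaming {PCA} beyond rank-one updates: Near-optimal rates
and applications to differential privacy, 2026.
\newblock arXiv:2609.26508.

\bibitem{HR13}
Moritz Hardt and Aaron Roth.
\newblock Beyond worst-case analysis in private singular vector computation.
\newblock In {\em STOC}, pages 331--340, 2013.

\bibitem{JJKNS16}
Prateek Jain, Chi Jin, Sham~M. Kakade, Praneeth Netrapalli, and Aaron Sidford.
\newblock Streaming {PCA}: Matching matrix {B}ernstein and near-optimal finite
sample guarantees for {O}ja's algorithm.
\newblock In {\em COLT}, 2016. arXiv:1602.06929.

\bibitem{LM00}
B\'eatrice Laurent and Pascal Massart.
\newblock Adaptive estimation of a quadratic functional by model selection.
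\newblock {\em The Annals of Statistics}, 28(5):1302--1338, 2000.

\bibitem{LNEN26}
Duy~V. Le, Ta~Duy Nguyen, Alina Ene, and Huy~L. Nguyen.
\newblock Differentially private preconditioned power iteration method for
principal component analysis that adapts to the coherence, 2026.
\newblock arXiv:2610.36691.

\bibitem{LKJO22}
Xiyang Liu, Weihao Kong, Prateek Jain, and Sewoong Oh.
\newblock {DP-PCA}: Statistically optimal and differentially private {PCA}.
\newblock In {\em NeurIPS}, 2022.

\bibitem{LKO22}
Xiyang Liu, Weihao Kong, and Sewoong Oh.
\newblock Differential privacy and robust statistics in high dimensions.
\newblock In {\em COLT}, pages 1167--1246, 2022.

\bibitem{NEN26}
Ta~Duy Nguyen, Alina Ene, and Huy~L. Nguyen.
\newblock Adaptive power iteration method for differentially private {PCA},
2026.
\newblock arXiv:2602.11454.

\bibitem{Shamir16}
Ohad Shamir.
\newblock Convergence of stochastic gradient descent for {PCA}.
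\newblock In {\em ICML}, pages 257--265, 2016.

\end{thebibliography}

\end{document}
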